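\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{note}[equation]{Note}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\SF}{\mathrm S}
\newcommand{\Zero}{\mathbf 0}
\newcommand{\One}{\mathbf 1}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sif}{$\sigma$-field}

\begin{document}

\title{The topological zero-one law for filtrations\\
 by exchanging two blocks of coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
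\maketitle

\begin{abstract}
By a theorem of Tsirelson, a property of filtrations holds either for
meager many of them or for comeager many. We give a one-page proof,
which uses no structure theory of \sif s or filtrations. Realize two
filtrations on disjoint sets of coins. Their product is close to
whichever of them reads the first coins, and exchanging two finite
blocks of coins moves it from the vicinity of one to the vicinity of the
other.

In precise terms, Tsirelson's space $X_T$ of continuous filtrations is
ergodic for every compact time set $T$. The proof gives more: the set to
which the law is applied, assumed to have the Baire property, need only
be invariant under finite permutations of the coins. Genericity of
conditionally nonatomic filtrations, a step in the original proof, is
then obtained as a consequence.
\end{abstract}

\section{Preliminaries on Baire category}

A subset of a topological space has the \emph{Baire property} if it
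differs from some open set by a meager set.

\begin{definition}
An action of a group by homeomorphisms of a topological space $X$ is

(a) \emph{ergodic,} if each invariant set with the Baire property is
meager or comeager;

(b) \emph{topologically transitive,} if for any nonempty open sets
$U,V\subset X$ some element of the group sends a point of $U$ into $V$.
\end{definition}

\begin{lemma}\label{baire}
(Folklore; see \cite[8.46]{Ke}, \cite[Sect.~1]{GK}.)
A topologically transitive action of a countable group $H$ is ergodic.
\end{lemma}

\begin{proof}
Let $A$ be invariant, $U$ open, and $A\triangle U$ meager. If $U$ is
empty, then $A$ is meager. Otherwise the open set $W=\bigcup_{h\in H}hU$
is dense, and $W\setminus A=\bigcup_{h\in H}h(U\setminus A)$ is meager,
so $A$ is comeager.
\end{proof}

\section{Preliminaries on filtrations}

This section contains only definitions. They are those of \cite{Ts},
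with the interval $(0,1)$ replaced by its binary expansions. No result
of \cite{Ts} is used in the proofs below.

\subsection{Sub-\sif s as projections}

Let $\Om=\{0,1\}^\N$ carry the fair coin measure $P$, and let
$\|\cdot\|$ be the norm of the real space $L_2=L_2(\Om,P)$. Denote by
$\SF$ the set of sub-\sif s, always completed by the null sets. Its
least and greatest elements are $\Zero$ and $\One$. We write $\E f$ for
$\Ex(f|\E)$, so that each $\E\in\SF$ is also an orthogonal projection,
and we give $\SF$ the strong operator topology.\footnote{%
 This is the Wijsman topology used in \cite{Ts}. Indeed,
 $\|f-\E_nf\|\to\|f-\E f\|$ for all $f$ means that $\E_n\to\E$ weakly,
 and weak convergence of projections to a projection is strong.}
For a sequence $(f_k)$ dense in the unit ball of $L_2$, a compatible
metric is
\[
 d(\E,\F)=\sum_k2^{-k}\|\E f_k-\F f_k\|\,.
\]
Let $X_1$ be the set of all $\E\in\SF$ such that the conditional
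measures $P(\,\cdot\,|\E)$ on $\Om$ are almost surely nonatomic.

\subsection{The space of filtrations}

Fix a nonempty compact set $T\subset[0,+\infty]$. Only its order and
topology matter, so we assume that $0\in T\subset[0,1]$.

\begin{definition}(\cite[4.3]{Ts})
$X_T$ is the set of continuous increasing maps $x:T\to X_1$,
$t\mapsto x_t$, with $x_0=\Zero$. It carries the topology of uniform
convergence: $x^n\to x$ means that
\[
 \sup_{t\in T}\|x^n_tf-x_tf\|\to0\qquad\text{for each }f\in L_2\,.
\]
\end{definition}

The group $G$ of measure preserving automorphisms of $(\Om,P)$ acts on
$X_T$ by $(g\cdot x)_t=\{gA:A\in x_t\}$. In operator terms,
\begin{equation}\label{action}
 (g\cdot x)_t=W_g\,x_t\,W_g^{-1},\qquad\text{where }W_gf=f\circ g^{-1},
\end{equation}
so each $g$ acts by a homeomorphism. Any property preserved by
isomorphisms of filtrations defines a $G$-invariant set. Let $H\subset G$
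be the countable subgroup of permutations of finitely many coordinates.

The space $X_T$ is Polish, so none of its subsets is both meager and
comeager. Section~3 does not need this fact, and we check it in
\ref{polish}.

\section{Filtrations under permutations of the coins}

\subsection{Products}

A \emph{splitting} is a pair of maps $\al,\be:\Om\to\Om$ of the form
\[
 \al(\om)=(\om_{i_1},\om_{i_2},\dots),\qquad
 \be(\om)=(\om_{j_1},\om_{j_2},\dots),
\]
where each positive integer appears exactly once in the two lists of
indices taken together. Thus $(\al,\be)$ identifies $(\Om,P)$ with its
square. For $x,y\in X_T$ define $x^\al\times y^\be$ by
\[
 (x^\al\times y^\be)_t=\al^{-1}(x_t)\vee\be^{-1}(y_t)\,.
\]
The order of the two factors is immaterial.

\begin{lemma}\label{product}
$z=x^\al\times y^\be$ belongs to $X_T$.
\end{lemma}

\begin{proof}
The family $z$ is increasing and $z_0=\Zero$. Since $\al$ and $\be$ are
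independent,
\begin{equation}\label{tensor}
 z_t\bigl((f\circ\al)(h\circ\be)\bigr)
 =\bigl((x_tf)\circ\al\bigr)\bigl((y_th)\circ\be\bigr)
 \qquad\text{for }f,h\in L_2\,.
\end{equation}
The right side is continuous in $t$, the products $(f\circ\al)(h\circ\be)$
span a dense subspace of $L_2$, and the $z_t$ are contractions. Hence $z$
is continuous. Also, by \eqref{tensor}, the conditional measures given
$z_t$ are products of conditional measures given $x_t$ and given $y_t$,
and so are nonatomic.
\end{proof}

\begin{lemma}\label{limit}
Let $(\al_n,\be_n)$ be splittings such that $\al_n(\om)$ begins with
$\om_1,\dots,\om_n$. Then $x^{\al_n}\times y^{\be_n}\to x$ for all
$x,y\in X_T$.
\end{lemma}

\begin{proof}
The isometry $V_nf=f\circ\al_n$ fixes all functions of the first $n$
coordinates. Therefore $V_nf\to f$ for every $f\in L_2$, and the
convergence is uniform on compact subsets of $L_2$. Put
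$z^n=x^{\al_n}\times y^{\be_n}$. Taking $h=1$ in \eqref{tensor} gives
$z^n_tV_n=V_nx_t$, whence
\[
 \|z^n_tf-x_tf\|\le\|f-V_nf\|+\|V_nx_tf-x_tf\|\,.
\]
The set $\{x_tf:t\in T\}$ is compact, so the right side tends to $0$
uniformly in~$t$.
\end{proof}

\subsection{Ergodicity}

\begin{theorem}\label{main}
The action of $H$ on $X_T$ is topologically transitive and ergodic. In
particular, every $G$-invariant subset of $X_T$ with the Baire property
is meager or comeager.
\end{theorem}

\begin{proof}
Let $U,V\subset X_T$ be open, $x\in U$ and $y\in V$. Take the splittings
\begin{align*}
 \al_n(\om)&=(\om_1,\dots,\om_n,\;\om_{2n+1},\om_{2n+3},\dots),\\
 \be_n(\om)&=(\om_{n+1},\dots,\om_{2n},\;\om_{2n+2},\om_{2n+4},\dots),
\end{align*}
and let $g_n=g_n^{-1}\in H$ exchange the blocks $(\om_1,\dots,\om_n)$ and
$(\om_{n+1},\dots,\om_{2n})$. Both $\al_n(\om)$ and $\be_n(g_n\om)$ begin
with $\om_1,\dots,\om_n$. Applying Lemma~\ref{limit} twice, we get
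\[
 z^n=x^{\al_n}\times y^{\be_n}\to x\,,\qquad
 g_n\cdot z^n=y^{\be_n\circ g_n}\times x^{\al_n\circ g_n}\to y\,.
\]
So $z^n\in U$ and $g_n\cdot z^n\in V$ for large $n$. This is topological
transitivity, and Lemma~\ref{baire} gives ergodicity.
\end{proof}

\begin{note}
The statement about $G$ is the main theorem of \cite{Ts} (Theorem 4.21
there), and we know of no other earlier proof. It is deduced there from
two results: conditionally nonatomic filtrations form a dense
$G_\delta$ \cite[4.16]{Ts}, and each of them has a dense orbit
\cite[4.20]{Ts}. These rest on Rokhlin's classification of measurable
partitions, semicontinuity properties of conditional distributions,
uniqueness of conditionally nonatomic filtrations on a finite time set,
and a sandwich argument passing from finite time sets to $T$. The proof
above needs none of these. We recover the first of the two results in
Sect.~4; the second is not reproved here.

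The idea of approximating $x$ by its products with independent copies of
$y$ is Tsirelson's \cite[4.12]{Ts}. He obtains the copies from Rokhlin's
theory, and uses them in the proof of the density in \cite[4.16]{Ts}.
What we add is that the copies can be written down explicitly, and that
approximating \emph{both} factors of one product already proves the
theorem.

The general scheme is familiar. Joint embeddings give dense conjugacy
classes in \cite[Sect.~2]{KR}, and products give a dense conjugacy class
of measure preserving actions in \cite{GTW}. The exchange of blocks is
borrowed from the usual proof of the Hewitt--Savage law \cite{HS}.
\end{note}

\section{Conditionally nonatomic filtrations}

Two things remain: to check that $X_T$ is Polish, and to deduce from
Theorem~\ref{main} that conditional nonatomicity is generic. One
numerical invariant serves for both.

\subsection{A semicontinuous invariant}

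\begin{definition}(\cite[Sect.~4.3]{Ts})
(a) For $\E\subset\F$ in $\SF$, we say that $\F|\E$ is \emph{nonatomic}
if $\F=\E\vee\G$ for a nonatomic $\G\in\SF$ independent of $\E$.

(b) $x\in X_T$ is \emph{conditionally nonatomic} if $x_t|x_s$ is
nonatomic for all $s<t$ in~$T$.
\end{definition}

For $\E,\F\in\SF$ put
\[
 \kappa(\F|\E)=\inf\sum_{i=1}^m\|\E1_{A_i}\|^2,
\]
where the infimum is over all finite partitions of $\Om$ into sets
$A_1,\dots,A_m\in\F$. This quantity is increasing in $\E$, decreasing in
$\F$, and unchanged when one automorphism is applied to both.

In the next lemma the equivalence of (a) and (c) is classical (see
\cite[Sect.~4]{Ro} and \cite[3.12]{Vi}). Its short proof is included.

\begin{lemma}\label{kappa}
Let $\E\subset\F$, let a real random variable $\xi$ generate
$\F$,\footnote{%
 Such a $\xi$ exists, since $\F$ is countably generated modulo null
 sets.}
and let $\mu_\om$ be the conditional distribution of $\xi$ given $\E$.
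The following are equivalent.

(a) $\F|\E$ is nonatomic.

(b) $\kappa(\F|\E)=0$.

(c) $\mu_\om$ is nonatomic for almost all $\om$.
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b): It is enough here that $\F$ contain a nonatomic
$\G$ independent of $\E$. A partition into $m$ sets of $\G$ of equal
measure gives the sum $1/m$.

(b) $\Rightarrow$ (c): Modulo null sets, a finite partition in $\F$ has
the form $A_i=\{\xi\in B_i\}$ for a Borel partition $(B_i)$ of $\R$. Hence
\[
 \sum_i\|\E1_{A_i}\|^2=\int\sum_i\mu_\om(B_i)^2\,P(d\om)
 \ge\int\sup_{r\in\R}\mu_\om(\{r\})^2\,P(d\om)\,,
\]
and the last integral must vanish.

(c) $\Rightarrow$ (a): The distribution function $F_\om$ of $\mu_\om$ is
continuous. So $\eta(\om)=F_\om(\xi(\om))$ is uniform on $(0,1)$
conditionally on $\E$, and thus independent of $\E$. It is
$\F$-measurable, and $\xi(\om)=\inf\{r:F_\om(r)\ge\eta(\om)\}$ almost
surely. Take $\G=\sigma(\eta)$.
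\end{proof}

Choosing the injective function $\xi(\om)=\sum_k3^{-k}\om_k$ we see that
\begin{equation}\label{X1}
 X_1=\{\E\in\SF:\kappa(\One|\E)=0\}\,.
\end{equation}

\begin{lemma}\label{usc}
$\kappa$ is upper semicontinuous on $\SF\times\SF$.
\end{lemma}

\begin{proof}
Let $\E_n\to\E$ and $\F_n\to\F$, and let $A_1,\dots,A_m\in\F$ be a
partition. Define a partition $A^n_1,\dots,A^n_m\in\F_n$ by placing $\om$
in $A^n_i$ for the least $i$ that maximizes $(\F_n1_{A_i})(\om)$. The two
partitions agree wherever $|\F_n1_{A_i}-1_{A_i}|<1/2$ for all $i$. Since
$\F_n1_{A_i}\to1_{A_i}$, it follows that $1_{A^n_i}\to1_{A_i}$ in $L_2$.
Therefore
\[
 \limsup_n\kappa(\F_n|\E_n)\le\lim_n\sum_i\|\E_n1_{A^n_i}\|^2
 =\sum_i\|\E1_{A_i}\|^2.
\]
Take the infimum over partitions.
\end{proof}

\begin{proposition}\label{polish}
$X_T$ is a Polish space, on which the Polish group $G$ acts continuously.
\end{proposition}

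\begin{proof}
The space $\SF$ is separable, since it embeds into $L_2^\N$. A $d$-Cauchy
sequence converges strongly to an orthogonal projection that preserves
positivity and constants, and every such projection is a conditional
expectation \cite{Ba}. So $\SF$ is Polish, and so is the space $C(T,\SF)$
of continuous maps \cite[4.19]{Ke}. In that space the conditions
$x_0=\Zero$ and $x_sx_t=x_s$ (for all $s\le t$) define a closed set. By
\eqref{X1} and monotonicity of $\kappa$, the set $X_T$ is cut out of it
by the condition $\kappa(\One|x_{\max T})=0$. By Lemma~\ref{usc}, $X_T$
is thus a $G_\delta$ in $C(T,\SF)$, hence Polish \cite[3.11]{Ke}.

The usual Polish topology of $G$ \cite[17.46]{Ke} makes $W_g$ and
$W_g^{-1}$ strongly continuous in $g$. So $W_g\E W_g^{-1}$ is jointly
continuous in $(g,\E)$. As $T$ is compact, the action \eqref{action} is
jointly continuous too.
\end{proof}

\subsection{Genericity}

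\begin{theorem}
The conditionally nonatomic filtrations form a dense $G_\delta$ in $X_T$.
\end{theorem}

\begin{proof}
Take a Brownian motion $B$ on $\Om$ that depends only on the odd
coordinates, and let $b_t$ be generated by $(B_r)_{r\le t}$. The completed
Brownian filtration is left and right continuous \cite[Sect.~2.7]{KS}, so
$t\mapsto b_t$ is continuous by martingale convergence. The even
coordinates show that $\kappa(\One|b_t)=0$, so $b\in X_T$. The increment
$B_t-B_s$ shows that $\kappa(b_t|b_s)=0$ for $s<t$.

For $s<t$ in $T$ and $k\ge1$, the set
\[
 U_{s,t,k}=\{x\in X_T:\kappa(x_t|x_s)<1/k\}
\]
is open by Lemma~\ref{usc}, is invariant, and contains $b$. By
topological transitivity (Theorem~\ref{main}) it is dense. By
Lemma~\ref{kappa}, the intersection of all these sets consists exactly of
the conditionally nonatomic filtrations.

Countably many of the sets give the same intersection. Indeed,
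$U_{s,t,k}$ grows with the interval $[s,t]$, and for rationals $p,q$ with
$s<p<q<t$ this interval contains the one with endpoints
$\max(T\cap[0,p])$ and $\min(T\cap[q,1])$. Baire's theorem completes the
proof.
\end{proof}

\end{document}
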